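\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,tikz-cd,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{corX}[thmX]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\setlist[enumerate,1]{label={\upshape(\roman*)},itemsep=0.3em,leftmargin=*}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Idem}{\mathrm{Idem}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Dl}{\mathrm{D}}
\newcommand{\Nl}{\mathrm{N}}
\newcommand{\cD}{\mathscr{D}}
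\newcommand{\cN}{\mathscr{N}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\uMaps}{\underline{\smash{\Maps}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Algebraicity of derived Weil restrictions]{Algebraicity of derived Weil restrictions via the adjoint functor theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hekking, Khan and Rydh that derived Weil restrictions along finite non-flat morphisms, and in particular deformations to the normal bundle, are Artin stacks.
Tensoring with a perfect algebra preserves limits of animated rings up to a truncated error, and sufficiently connected algebras do not detect this error.
Their Weil restrictions are therefore affine by the adjoint functor theorem, and the general case follows by one induction.
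\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Virtual fundamental classes and specialization maps on derived stacks can be built from a degeneration of a morphism to its normal bundle \cite{Khan}.
Hekking, Khan and Rydh \cite{HKR} construct this degeneration as a Weil restriction.
Writing down its functor of points is easy.
The applications require that it be an Artin stack, and this is the main result of \cite{HKR}.
The purpose of this paper is to give a simpler proof, with the same bounds on the Artin level and slightly weaker hypotheses.

\subsection{Deformations to the normal bundle}

Given $h : S \to T$ and a derived stack $X$ over $S$, the \emph{Weil restriction} $h_*X$ is the derived stack over $T$ whose $V$-points are the $S$-morphisms $V\times_T S \to X$.
The \emph{normal deformation} $\Dl_{X/Y}$ of a morphism $X \to Y$ is its Weil restriction along $0 : Y \to Y\times\A^1$.

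\begin{thmX}[Hekking--Khan--Rydh]\label{thm:A}
Let $f : X \to Y$ be a morphism of derived stacks.
\begin{enumerate}
\item\label{A:diag} There is a canonical diagram of cartesian squares
\[\begin{tikzcd}
X \ar[r,"0"]\ar[d,"0"] & X\times\A^1 \ar[d] & X\times\Gm \ar[l]\ar[d,"f\times\mathrm{id}"]\\
\Nl_{X/Y} \ar[r]\ar[d] & \Dl_{X/Y} \ar[d] & Y\times\Gm \ar[l]\ar[d,equal]\\
Y \ar[r,"0"] & Y\times\A^1 & Y\times\Gm \ar[l]
\end{tikzcd}\]
whose left column consists of the zero section of the normal bundle, i.e., of the $1$-shifted relative tangent bundle, and the composite $\Nl_{X/Y} \to X \to Y$.
\item\label{A:eq} The diagram is equivariant for a canonical $\Gm$-action on $\Dl_{X/Y}$. The weights are $-1$ on $\A^1$ and $\Gm$, $1$ on $\Nl_{X/Y}$, and $0$ on $X$ and $Y$.
\item\label{A:univ} The morphism $[\Nl_{X/Y}/\Gm] \to [\Dl_{X/Y}/\Gm]$ is the universal virtual Cartier divisor over $f$.
\item\label{A:alg} If $f$ is $n$-representable and locally of finite type, then $\Dl_{X/Y} \to Y\times\A^1$ is $(n+1)$-representable. In particular, $\Dl_{X/Y}$ is Artin if $Y$ is.
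\end{enumerate}
\end{thmX}

The first three parts are formal, and we verify them in Sect.~\ref{sec:def}.

\subsection{Algebraicity of Weil restrictions}

Part~\ref{A:alg} is a special case of the next theorem, which contains \cite[Thms.~5.1 and~6.1, Rem.~6.2]{HKR}.

\begin{thmX}\label{thm:B}
Let $h : S \to T$ be finite, almost of finite presentation and of Tor-amplitude $\le d$.
Let $f : X_1 \to X_2$ be an $n$-representable morphism over $S$.
Then $h_*f : h_*X_1 \to h_*X_2$ is $(n+d)$-representable in each of the following cases:
\begin{enumerate}
\item\label{B:hfp} $f$ is locally homotopically of finite presentation;
\item\label{B:ft} $d=1$ (e.g., $h$ is a virtual Cartier divisor) and $f$ is locally of finite type;
\item\label{B:flat} $d=0$.
\end{enumerate}
If $d\le 1$, the $(n+2)$-fold diagonal of $h_*f$ is affine.
If $d=0$, it is a closed immersion, and $h_*f$ is separated and representable whenever $f$ is.
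\end{thmX}

Taking $X_2=S$, we see that $h_*X_1$ is Artin in these cases if $T$ is.
All three cases are instances of Theorem~\ref{thm:main}, whose finiteness hypothesis is optimal (Example~\ref{exam:sharp}).

\begin{corX}\label{cor:C}
Let $h : S\to T$ be as above and let $Y \to T$ be $n$-representable.
If $Y \to T$ satisfies one of the conditions \ref{B:hfp}--\ref{B:flat}, then $\uMaps_T(S,Y) \to T$ is $(n+d)$-representable.
\end{corX}

\subsection{Affineness}

The new ingredient is the following statement and its proof.

\begin{thmX}\label{thm:D}
Let $h$ be as in Theorem~\ref{thm:B} and let $f$ be an affine morphism over $S$, given on affines by $(d-2)$-connected maps of animated rings.
Then $h_*f$ is affine.
If $d=0$ and $f$ is a closed immersion, then $h_*f$ is a closed immersion.
\end{thmX}

For $d=1$, the hypothesis says that $f$ is a closed immersion.
Here is the argument in that case.
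Write $h$ and $f$ as the spectra of $A \to B$ and $B \to C$.
We must corepresent the functor $R \mapsto \Maps_B(C, R\otimes_A B)$, so the point is that it preserves limits.
The functor $-\otimes_A B$ does not preserve limits of animated rings, because these involve a truncation.
However, the comparison map is the inclusion of a union of connected components.
Since $B \to C$ is surjective on $\pi_0$, the functor $\Maps_B(C,-)$ inverts such inclusions.

Theorem~\ref{thm:D} allows us to replace any affine scheme satisfying the hypotheses of Theorem~\ref{thm:B} by a finite limit of affine lines.
An induction on iterated diagonals then passes from affine schemes to Artin stacks.

\subsection{Related works}

\subsubsection{The original proof}
In \cite{HKR}, cases \ref{B:hfp} and \ref{B:ft} are proved separately, in each case by factoring the morphism locally into a closed immersion and a smooth morphism.
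Closed immersions are handled by Lurie's decomposition into a tower of zero loci and, in case \ref{B:ft}, by Hekking's theorem on Rees algebras.
Smooth morphisms are handled by nonabelian proper base change, the espace \'etal\'e, and a duality formula for the cotangent complex of $h_*f$.
None of these tools is used here.

We do keep several elementary ideas from that paper: the functor of points in Sect.~\ref{sec:def}, the atlas indexed by finite subsets, and the use of truncatedness to determine the Artin level.
Thus Lemmas~\ref{lem:level}--\ref{lem:line} are special cases of results of \cite{HKR}, and we prove them directly.
Restricting atlases is also the usual method when $h$ is finite and flat; see \cite{Rydh} and compare \cite{Toen}.
For $1$-Artin targets, Halpern-Leistner and Preygel \cite{HLP} treat far more general $h$ under additional hypotheses, by means of Artin's criteria.

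\subsubsection{Rees algebras}
For the zero section of $\A^1$, Theorem~\ref{thm:D} is Hekking's theorem that the normal deformation of a closed immersion is affine over $Y\times\A^1$ \cite[Thm.~6.3.3]{Hekking}.
The idea of using an adjoint functor theorem appears in \cite[\S 1.3]{Hekking}, where an attempt to construct the Rees algebra functor in this way is reported to have failed.
Ben-Bassat and Hekking \cite{BH} construct the Rees algebra among nonconnective derived rings, where limits involve no truncation, and prove afterwards that it is connective.
One can also obtain it by animating the adic filtration \cite{Mao}.
We have not found the argument via Lemma~\ref{lem:lim} in the literature.

\section{Conventions and notation}

We follow the conventions of \cite[\S 1]{HKR}.
Rings are animated, modules are unbounded complexes with homological indexing, and all tensor products and limits are derived.
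We write $\Alg_A$ for the $\infty$-category of $A$-algebras, and $\Omega^\infty M$ for the underlying space of a module $M$.
This section lists the general facts that we use.

\subsection{Derived stacks}\label{ssec:stacks}

Derived stacks are sheaves for the \'etale topology, and we view those over $\Spec A$ as functors on $\Alg_A$.
The $0$-Artin stacks are the derived algebraic spaces.
An $n$-Artin stack has $(n-1)$-representable diagonal and a smooth atlas, where a morphism is \emph{$n$-representable} if its fibres over affines are $n$-Artin.
A morphism is \emph{eventually representable} if it is $n$-representable for some $n$.
See \cite[\S\S 1.3.3--1.3.4, 2.2.5]{HAG} and \cite[Ch.~5]{DAG} for the following.

\begin{enumerate}[label={\upshape(S\arabic*)}]
\item\label{S:atlas}
Artin stacks are closed under finite limits, and a stack eventually representable over an Artin stack is Artin.
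Smooth surjections have sections \'etale-locally.
If $G$ is Artin and $G \to F$ is an eventually representable smooth effective epimorphism, then $F$ is Artin.

\item\label{S:trunc}
If $F$ is $n$-Artin over $\Spec A$ and $R\in\Alg_A$ is $j$-truncated, then $F(R)$ is $(n+j)$-truncated.
Conversely, an Artin stack with $n$-truncated values on discrete rings is $n$-Artin.

\item\label{S:smooth}
An Artin stack $F$ over $\Spec A$ is smooth if and only if it preserves filtered colimits of $A$-algebras and $F(R\oplus N) \to F(R)$ has connected fibres for every $R\in\Alg_A$ and every $1$-connective $R$-module $N$.
(The fibre over $x$ is $\Maps_R(x^*\mathbf{L}_{F/A},N)$, so the second condition says that the perfect complex $\mathbf{L}_{F/A}$ has Tor-amplitude $\le 0$.)
\end{enumerate}

A morphism is \emph{locally homotopically of finite presentation} (locally hfp) if its fibres over affines preserve filtered colimits.
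A morphism of affines is thus hfp exactly when it is given by a compact algebra.

The $0$-fold diagonal of a morphism is the morphism itself.
The morphisms with affine $m$-fold diagonal include the affine ones and are stable under composition and base change.
If $f$ is $n$-representable, then its $(n+2)$-fold diagonal is representable and invertible on classical truncations, hence a closed immersion.

\subsection{Connected and truncated maps}\label{ssec:conn}

Let $k\ge -2$.
A map of spaces is \emph{$k$-truncated} if its fibres are $k$-truncated, and \emph{$k$-connected} if its fibres have contractible $k$-truncation.
We apply these terms to ring maps through their underlying spaces.
Every map is $(-2)$-connected, and $(-1)$-connected means surjective on $\pi_0$.
The $(-2)$-truncated maps are the isomorphisms, and the $(-1)$-truncated maps are the inclusions of unions of components.

These two classes form a factorization system on spaces \cite[Ex.~5.2.8.16]{HTT}, and both are stable under finite products.
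Rings are product-preserving presheaves on finitely generated polynomial rings, so factoring objectwise gives a factorization system on rings.
By \cite[Prop.~5.2.8.11]{HTT}, we obtain:
\begin{equation}\label{eq:orth}
\parbox{0.8\textwidth}{A ring map $P \to C$ is $k$-connected if and only if $\Maps_P(C,-)$ inverts all $k$-truncated maps of $P$-algebras.}
\end{equation}
In particular, $k$-connected ring maps are stable under base change.

We use the adjoint functor theorem in the following form: a functor from $\Alg_A$ to spaces is corepresentable if and only if it is accessible and preserves small limits \cite[Prop.~5.5.2.7]{HTT}.

\section{Weil restrictions}\label{sec:weil}

Throughout this section, $h : S \to T$ is as in Theorem~\ref{thm:B}.

\subsection{Base change}\label{ssec:bc}

The functor $h_*$ is right adjoint to base change along $h$.
It therefore preserves limits, and in particular diagonals.

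Let $f : X_1 \to X_2$ be a morphism over $S$ and let $V \to h_*X_2$ be a morphism from an affine.
Write $h' : V_S \to V$ for the base change of $h$, and $V_S \to X_2$ for the adjoint morphism.
Then
\[
h_*X_1\times_{h_*X_2} V \simeq h'_*(X_1\times_{X_2} V_S),
\]
since both sides send $V' \to V$ to the space of lifts of $V'_S \to X_2$ to $X_1$.
To prove that $h_*f$ is affine, a closed immersion, smooth or $m$-representable, we may thus assume that
\[
T=\Spec A,\qquad S = X_2 = \Spec B.
\]
We call this the \emph{local situation} and write $X=X_1$, so that
\[
(h_*X)(R) = X(R\otimes_A B)\qquad\text{for } R\in\Alg_A.
\]
Here $B$ is almost perfect as an $A$-module \cite[Cor.~5.2.2.2]{SAG} and of Tor-amplitude $\le d$, hence perfect \cite[Prop.~7.2.4.23]{HA}.
We will need nothing else about $h$.
For a virtual Cartier divisor, $B$ is the cofibre of a map of invertible modules, so $d=1$.

\subsection{Affineness}

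\begin{lem}\label{lem:lim}
In the local situation, let $(R_i)$ be a small diagram in $\Alg_A$ with limit $R$.
Then the map of $B$-algebras
\[
\theta : R\otimes_A B \to \varprojlim_i\, (R_i\otimes_A B)
\]
is $(d-2)$-truncated.
\end{lem}
\begin{proof}
Let $L$ be the limit of the $R_i$ in $A$-modules, so that $R\simeq\tau_{\ge 0}L$.
Since $B$ is perfect, $L\otimes_A B$ is the limit of the modules $R_i\otimes_A B$.
On underlying spaces, $\theta$ is therefore the first map in the fibre sequence
\[
\Omega^\infty\big((\tau_{\ge0}L)\otimes_A B\big) \to \Omega^\infty(L\otimes_A B) \to \Omega^\infty\big((\tau_{\le -1}L)\otimes_A B\big).
\]
The last space is $(d-1)$-truncated, because $B$ has Tor-amplitude $\le d$.
The fibres of $\theta$ are path spaces in it, hence $(d-2)$-truncated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Pass to the local situation, where $X=\Spec C$ and $B \to C$ is $(d-2)$-connected.
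The functor $h_*X : R\mapsto \Maps_B(C,R\otimes_A B)$ is a composite of accessible functors.
It preserves limits, since $\Maps_B(C,-)$ preserves limits and inverts $\theta$ by \eqref{eq:orth}.
It is therefore corepresented by an $A$-algebra $A'$.

Suppose now that $d=0$ and that $B\to C$ is $(-1)$-connected.
As $B$ is flat, $-\otimes_A B$ preserves $(-1)$-truncated maps.
By \eqref{eq:orth}, the functor $h_*X=\Maps_A(A',-)$ inverts such maps, and so $A\to A'$ is $(-1)$-connected.
\end{proof}

\subsection{Artin levels and smooth morphisms}

\begin{lem}\label{lem:level}
In the local situation, if $X$ is $n$-Artin and $h_*X$ is Artin, then $h_*X$ is $(n+d)$-Artin.
\end{lem}
\begin{proof}
If $R$ is discrete, then $R\otimes_A B$ is $d$-truncated.
Apply both halves of \ref{S:trunc}.
\end{proof}

\begin{lem}\label{lem:smooth}
Let $f$ be a smooth morphism over $S$.
If $f$ and $h_*f$ are eventually representable, then $h_*f$ is smooth.
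\end{lem}
\begin{proof}
Pass to the local situation.
The functor $-\otimes_A B$ preserves filtered colimits and trivial square-zero extensions by $1$-connective modules.
Hence $h_*X$ inherits both conditions of \ref{S:smooth} from $X$.
\end{proof}

\subsection{Effective epimorphisms}

\begin{lem}\label{lem:cover}
In the local situation, let $\coprod_{i\in I}U_i \to X$ be an effective epimorphism.
For finite $J\subseteq I$, put $U_J=\coprod_{i\in J}U_i$.
Then $\coprod_J h_*U_J \to h_*X$ is an effective epimorphism.
\end{lem}
\begin{proof}
Let $x\in X(R\otimes_A B)$.
By quasi-compactness, there are a finite $J$ and a faithfully flat \'etale map $R\otimes_A B \to E$ such that $x|_E$ lifts to $U_J$.
It suffices to find, \'etale-locally on $R$, a retraction $E \to R\otimes_A B$.
\'Etale algebras and maps out of them are determined on $\pi_0$, so this is a question about the ordinary rings $\pi_0R \to \pi_0(R\otimes_A B)\to\pi_0E$.

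The first of these maps is finite.
After base change to a strict henselization of $\pi_0R$, the middle ring is thus a finite product of strictly henselian local rings \cite[Tag~04GH]{Stacks}, and a retraction exists.
It descends to an \'etale neighbourhood because the second map is of finite presentation.
\end{proof}

\subsection{The affine line}

The following is well known; compare \cite[\S 3]{TV}.

\begin{lem}\label{lem:line}
For a connective perfect $A$-module $M$, the stack $\underline M : R\mapsto\Omega^\infty(R\otimes_A M)$ is Artin and smooth over $A$.
In particular, in the local situation $h_*\A^1_S=\underline B$ is Artin.
\end{lem}
\begin{proof}
The functor $\underline M$ satisfies both conditions of \ref{S:smooth}, so we need only show that it is Artin.
We induct on an integer $e\ge0$ such that $M$ has Tor-amplitude $\le e$.
If $e=0$, then $\underline M=\Spec\Sym_A(M^\vee)$.
Otherwise, choose $A^r \to M$ surjective on $\pi_0$.
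Its fibre $M'$ is connective and perfect of Tor-amplitude $\le e-1$.
Every $R$-point of $\underline M$ lifts along $\A^r_A \to \underline M$, so the fibre over it is $\underline{M'}\times_{\Spec A}\Spec R$.
By induction, $\A^r_A \to \underline M$ is an eventually representable smooth effective epimorphism, and \ref{S:atlas} applies.
\end{proof}

\section{Normal deformations}\label{sec:def}

\subsection{Virtual Cartier divisors}

Let $\Theta$ be the stack of pairs $(\sL,\sigma : \sL\to\sO)$ with $\sL$ a line bundle.
It is the quotient of $\A^1$ by the action of weight $-1$.
Here weights are normalized as follows: if $\V_X(\sE)$ is the stack of maps $\sE\to\sO$, its quotient by the action of weight $1$ classifies pairs $(\sL,\sE\to\sL)$.

For $V \to \Theta$, let $V_0\to V$ be the base change of the zero section $B\Gm\to\Theta$.
This construction identifies morphisms $V\to\Theta$ with virtual Cartier divisors on $V$ \cite[Prop.~3.2.6]{KR}.
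A \emph{virtual Cartier divisor over} $f : X\to Y$ is a virtual Cartier divisor $V_0\to V$ with a morphism of arrows $(V_0\to V)\to(X\to Y)$.

\subsection{The deformation diagram}

\begin{proof}[Proof of Theorem~\ref{thm:A}\,\ref{A:diag}--\ref{A:univ}]
Define a stack $\cD$ over $\Theta$ by
\[
\cD(V\to\Theta) = X(V_0)\times_{Y(V_0)}Y(V).
\]
The fibre over a point of $Y(V)$ is $\Maps_Y(V_0,X)$, so $\cD\times_\Theta\A^1\simeq\Dl_{X/Y}$.
This defines a $\Gm$-action on $\Dl_{X/Y}$ with quotient $\cD$.
The natural maps $X(V)\to\cD(V\to\Theta)\to Y(V)$ give morphisms
\begin{equation}\label{eq:column}
X\times\Theta\to\cD\to Y\times\Theta.
\end{equation}
Pulling back to $\A^1$ and restricting to $\{0\}$ and $\Gm$ yields an equivariant diagram of cartesian squares.
We must identify its outer columns.

Where $\sigma$ is invertible, $V_0$ is empty and \eqref{eq:column} becomes $X\to Y=Y$.

Over $B\Gm$, we have $\sigma=0$, and $V_0$ is the relative spectrum of $\Sym(\sL[1])\simeq\sO_V\oplus\sL[1]$.
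Let $z : V\to V_0$ be its canonical section and put $\cN=\cD\times_\Theta B\Gm$.
Restriction along $z$ defines a morphism $\pi : \cN\to X$ over $Y$.
The fibre of $\pi$ over $x\in X(V)$, for given $\sL$, is by definition the space of derivations of $f$ at $x$ with values in $\sL[1]$, and \eqref{eq:column} selects the zero derivation.
Thus $\cN$ is the quotient of the $1$-shifted relative tangent bundle by scaling with weight $1$.
When $f$ has a cotangent complex, this fibre is $\Maps(x^*\mathbf{L}_{X/Y}[-1],\sL)$, so that $\Nl_{X/Y}\simeq\V_X(\mathbf{L}_{X/Y}[-1])$.
This proves \ref{A:diag} and \ref{A:eq}.

By construction, $\cD$ classifies virtual Cartier divisors over $f$, and the universal one is $\cD_0=\cN\to\cD$.
Its morphism to $X$ is $\pi$, because any $V\to\cN$ is the composite of $z$ with $V_0\to\cD_0$.
This proves \ref{A:univ}.
\end{proof}

\section{Algebraicity}\label{sec:alg}

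\subsection{Statement}

\begin{defn}
A $B$-algebra is \emph{finitely built} if it lies in the smallest full subcategory of $\Alg_B$ that contains $B[x]$ and is closed under finite colimits.
For $m\ge-1$, a $B$-algebra $C$ is \emph{of type $F_m$} if there is an $(m-1)$-connected map of $B$-algebras $P\to C$ with $P$ finitely built.

An eventually representable morphism $X_1\to X_2$ is \emph{locally of type $F_m$} if, for every $\Spec B\to X_2$ and every smooth morphism $\Spec C\to X_1\times_{X_2}\Spec B$, the $B$-algebra $C$ is of type $F_m$.
\end{defn}

The last condition is stable under base change by its very form.

\begin{thm}\label{thm:main}
Let $h : S\to T$ be finite, almost of finite presentation and of Tor-amplitude $\le d$.
If a morphism $f$ over $S$ is $n$-representable and locally of type $F_{d-1}$, then $h_*f$ is $(n+d)$-representable.
\end{thm}

\subsection{Finiteness conditions}

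The next lemma is known \cite[\S 3.1]{DAG}, and is the analogue of Wall's theorem that a finitely dominated space has finite skeleta \cite{Wall}.
We include a proof.

\begin{lem}\label{lem:type}
Every eventually representable morphism $f$ is locally of type $F_{-1}$.
If $f$ is locally of finite type, it is locally of type $F_0$.
If $f$ is locally hfp, for example smooth, it is locally of type $F_m$ for all $m$.
\end{lem}
\begin{proof}
The hypotheses are stable under base change and under composition with smooth morphisms, so we may assume that $f$ is the spectrum of a map $B\to C$ and show that $C$ has the stated type.
For the first claim, take $P=B$.
For the second, take a polynomial algebra on finitely many generators of $\pi_0C$.

Suppose that $C$ is compact and let $m\ge0$.
Since $B[x]$ is a compact generator of $\Alg_B$, every algebra is a filtered colimit of finitely built ones.
Hence $C$ is a retract of a finitely built algebra $Q$.
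It is then the colimit of an idempotent $e : \Idem\to\Alg_B$ with value $Q$, where the simplicial set $\Idem$ has one nondegenerate simplex in each dimension \cite[\S 4.4.5]{HTT}.
Let $K$ be the $m$-skeleton of $\Idem$.
Then $P=\varinjlim_K e$ is finitely built, and we claim that $P\to C$ is $(m-1)$-connected.

Let $R\to R'$ be an $(m-1)$-truncated map of $B$-algebras.
By \eqref{eq:orth}, it suffices to show that the square
\[\begin{tikzcd}
\Maps_B(C,R)\ar[r]\ar[d] & \Maps_B(P,R)\ar[d]\\
\Maps_B(C,R')\ar[r] & \Maps_B(P,R')
\end{tikzcd}\]
is cartesian.
Over a point of $\Maps_B(C,R')$, the map of vertical fibres is $\varprojlim_{\Idem}\Phi\to\varprojlim_K\Phi$, where $\Phi$ is the diagram of fibres of $\Maps_B(e,R)\to\Maps_B(e,R')$.
The values of $\Phi$ are $(m-1)$-truncated, since $Q$ is built from $B[x]$ by colimits.
A limit of $(m-1)$-truncated spaces depends only on the $m$-skeleton of the index: for $j>m$, a map from $\partial\Delta^j$ to such a space has a contractible space of extensions to $\Delta^j$.
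\end{proof}

\subsection{Proof for affine morphisms}\label{ssec:aff}

We first prove Theorem~\ref{thm:main} when $f$ is affine.
In the local situation, $X=\Spec C$ and there is a $(d-2)$-connected map $P\to C$ with $P$ finitely built.
The stack $h_*\Spec P$ is built from $h_*\A^1_S$ by finite limits over $T$, so it is Artin by Lemma~\ref{lem:line}.
The morphism $h_*X\to h_*\Spec P$ is affine by Theorem~\ref{thm:D}.
Hence $h_*X$ is Artin, and $d$-Artin by Lemma~\ref{lem:level}.
\qed

\subsection{Proof in general}

Some iterated diagonal of $f$ is affine (Subsect.~\ref{ssec:stacks}).
We prove Theorem~\ref{thm:main}, for all $h$ and $f$ at once, by induction on an integer $m$ such that the $m$-fold diagonal of $f$ is affine.
The case $m=0$ has just been treated, so let $m>0$ and pass to the local situation.

Choose a smooth atlas $\coprod_{i\in I}U_i\to X$ with each $U_i$ affine.
For finite $J\subseteq I$, the scheme $U_J=\coprod_{i\in J}U_i$ is affine and smooth over $X$.
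It is thus locally of type $F_{d-1}$ over $S$, and $h_*U_J$ is $d$-Artin by Subsect.~\ref{ssec:aff}.

The morphism $p_J : U_J\to X$ is the composite
\[
U_J\to U_J\times_S X\to X
\]
of a base change of the diagonal of $f$ and an affine morphism, so its $(m-1)$-fold diagonal is affine.
It is also $n$-representable and smooth, hence locally of type $F_{d-1}$ by Lemma~\ref{lem:type}.
By induction, $h_*p_J$ is $(n+d)$-representable, and by Lemma~\ref{lem:smooth} it is smooth.
Lemma~\ref{lem:cover} now shows that
\[
\coprod_J h_*U_J\to h_*X
\]
is an $(n+d)$-representable smooth effective epimorphism from a $d$-Artin stack.
So $h_*X$ is Artin by \ref{S:atlas}, and $(n+d)$-Artin by Lemma~\ref{lem:level}.
\qed

\subsection{Proofs of the remaining statements}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
In each of the three cases, $f$ is locally of type $F_{d-1}$ by Lemma~\ref{lem:type}, so Theorem~\ref{thm:main} applies.
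For the last assertions, recall that $h_*$ preserves diagonals.
Apply Theorem~\ref{thm:D} to the $(n+2)$-fold diagonal of $f$, which is a closed immersion, and to the diagonal of $f$ when $f$ is separated and representable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\,\ref{A:alg}]
Apply Theorem~\ref{thm:B}\,\ref{B:ft} to $f : X\to Y$ and the virtual Cartier divisor $0 : Y\to Y\times\A^1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
We have $\uMaps_T(S,Y)\simeq h_*(Y\times_T S)$, since the $V$-points of both sides are the $T$-morphisms $V\times_T S\to Y$.
\end{proof}

\subsection{The finiteness hypothesis}

\begin{rem}
Algebras almost of finite presentation are also of type $F_m$ for all $m$ \cite[\S 3.1]{DAG}.
Theorem~\ref{thm:main} therefore shows that Theorem~\ref{thm:B}\,\ref{B:hfp} holds for $f$ locally almost of finite presentation.
\end{rem}

\begin{exam}\label{exam:sharp}
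For $d\ge1$, one cannot replace $F_{d-1}$ by $F_{d-2}$ in Theorem~\ref{thm:main}.
Let $A$ be a field and $B=A\oplus A[d]$, and let $C$ be the free $B$-algebra on countably many generators of degree $d-1$.
Then $B\to C$ is $(d-3)$-connected by \eqref{eq:orth}, so $C$ is of type $F_{d-2}$.
For discrete $R$, the loop space of $(h_*\Spec C)(R)$ at the origin is
\[
\prod_{\mathbf N}\Omega^{d}\,\Omega^\infty(R\oplus R[d])\simeq R^{\mathbf N}.
\]
The stabilizer of the origin is thus not locally of finite type.
Since the diagonal of an Artin stack is locally of finite type, $h_*\Spec C$ is not Artin.
\end{exam}

\end{document}
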